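\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\beg}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\rref}[1]{(\ref{#1})}
\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Endproof{\hfill$\square$\medskip}
\def\r{\rightarrow}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\begin{document}

\title[Non-invertible distributivity]{Non-invertible distributivity,
or which of Laplaza's diagrams commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact range of Laplaza's coherence theorem for
symmetric bimonoidal categories whose distributivity maps are not
assumed invertible. The axioms force all diagrams starting at a regular
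word to commute if and only if the word does not multiply three sums
together. In particular, the theorem fails even when the distributivity
maps are monomorphisms. It cannot be restored by finitely many further
axioms, nor by any set of axioms which multiply a bounded number of
sums.
\end{abstract}

\maketitle

\section{Introduction}

There are two ways of saying which diagrams should commute in a category
with algebraic structure. One may write down a finite list of axioms, or
one may specify a set of words and ask that every diagram between those
words commute. A coherence theorem, such as that of Mac Lane
\cite{maclane}, says that the two prescriptions agree. Following work of
Gould on operads \cite{gould}, Fiore, Hu and Kriz \cite{fhk} formulated
the second prescription for an arbitrary theory, and called the chosen
set of words a {\em Laplaza set}.

\vspace{3mm} The name comes from the theory of commutative semi-rings.
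Call a word {\em regular} if it multiplies out to a sum of distinct
square free monomials. Laplaza \cite{laplaza} gave twenty-four axioms for
a category with a sum, a product and a distributivity map
\beg{edelta}{\delta:A(B+C)\r AB+AC,}
and his coherence theorem asserts that every diagram starting at a
regular word then commutes. When $\delta$ is invertible, which is the
case considered in \cite{fhk}, this is correct. Laplaza's definition,
however, only asks that $\delta$ be a monomorphism, and the ring
categories which Elmendorf and Mandell \cite{em} use in $K$-theory have
distributivity maps (in the opposite direction) with no such condition at
all. The detailed proof of the coherence theorem given by Yau
\cite[Theorem I.3.9.1]{jy} has an additional hypothesis: $\delta$ must
remain a monomorphism after identity maps are added to it and multiplied
with it. As far as we are aware, it has not been known whether this
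hypothesis is needed.

\vspace{3mm} It is needed. Consider the following five applications of
distributivity:
\beg{efive}{\begin{split}
(1+x)&(1+y)(1+z)\r (1+y+x(1+y))(1+z)\\
&\r y(1+z)+(1+x(1+y))(1+z)\\
&\r 1+x(1+y)+y(1+z)+z(1+x(1+y))\\
&\r 1+x(1+y)+y(1+z)+z(1+x+xy)\\
&\r 1+x(1+y)+y(1+z)+z(1+x)+xyz.
\end{split}}
The first and last words are invariant under cyclic permutation of
$x,y,z$, so we obtain three maps between them. We will construct a
category satisfying all of Laplaza's conditions, with $\delta$ a
monomorphism, in which these three maps are distinct. The reason is
geometric. The eight monomials are the vertices of a cube, and the last
word divides them into three skew edges and two points. No plane parallel
to a face avoids all three edges. Consequently, one must begin by
multiplying two of the factors together, and the axioms provide no way of
changing which two.

\vspace{3mm} Our main result is that this is the only obstruction. Define
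the {\em rank} of a word as the largest number of sums which it
multiplies together. Theorem \ref{tmain} states that the axioms force all
diagrams starting at a regular word to commute if and only if its rank is
at most $2$. In rank at most $2$, no monomorphism hypothesis of any kind
is required. Corollary \ref{cset} describes the resulting Laplaza set.

One might now suspect that an axiom involving three sums was simply
overlooked. Theorem \ref{tinf} shows that this is not so. No finite set of
diagrams implies coherence in rank $3$, and for each $k\geq 2$, the set of
{\em all} diagrams of rank at most $k$ fails to imply coherence in rank
$k+1$. Thus, for non-invertible distributivity, Laplaza's set of diagrams
has no finite axiomatization.

\vspace{3mm} The proofs use only the coherence theorem for symmetric
monoidal categories. The idea of reading distributivity axioms as saying
that the product is monoidal in each variable is standard (cf.
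\cite{kelly,em}), and the removal of units and zeros goes back to
\cite{laplaza}. The partition of the cube in \rref{efive} is familiar in
the theory of Boolean functions as a partition into subcubes which does
not come from a decision tree (see \cite{subcube}). A rewriting approach
to coherence theorems, including weak distributivity laws, is developed
in \cite{niu}.

\section{Laplaza Categories and the Rank of a Word}

\begin{defn}
\label{dlap} A {\em Laplaza category} is a category with two symmetric
monoidal structures, a sum with unit $0$ and a product with unit $1$,
together with natural transformations $\delta$ as in \rref{edelta} and
$\delta':(B+C)A\r BA+CA$, and natural {\em annihilation} isomorphisms
$A0\r 0$ and $0A\r 0$, such that the following hold.
\begin{enumerate}
\item[(L1)] These maps make multiplication by an object $A$, on either
side, a colax symmetric monoidal functor with respect to the sum.
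\item[(L2)] The associativity, commutativity and unit isomorphisms of the
product are monoidal transformations in each variable.
\item[(L3)] The maps $\delta$, $\delta'$ and the annihilation
isomorphisms are monoidal transformations in the variable $A$.
\end{enumerate}
It is {\em monic} if all components of $\delta$ and $\delta'$ are
monomorphisms.
\end{defn}

In (L3), the sum of two colax symmetric monoidal functors is made colax
by the {\em interchange} $(A+B)+(C+D)\cong(A+C)+(B+D)$. Written out,
(L1)--(L3) are the twenty-four diagrams of \cite{laplaza}, so a monic
Laplaza category is a symmetric bimonoidal category in the sense of
\cite{laplaza,jy}. By (L2), $\delta'$ is conjugate to $\delta$ under
commutativity, and it usually needs no separate treatment.

\vspace{3mm} A {\em word} is formed from variables and the constants
$0,1$ by binary sums and products. The occurrences of variables and
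constants are its {\em leaves}. An {\em arrow} is an application to a
subword of $\delta$, of $\delta'$, or of one of the structural
isomorphisms or its inverse. A {\em path} is a composable sequence of
arrows, and a {\em diagram} is a pair of paths with the same source and
the same target. Once objects of a Laplaza category are assigned to the
variables, words and paths have {\em values}. A diagram {\em commutes} if
its two values agree for every assignment.

Multiplying out a word gives a sum of {\em terms}, each a product of some
of the leaves, and hence a polynomial with coefficients in $\mathbb{N}$.
The polynomial is constant along a path. A polynomial, or a word
representing it, is {\em regular} if it is a sum of distinct square free
monomials.

\begin{defn}
The {\em reduction} of a word is obtained by replacing $0+v$, $v+0$, $1v$,
$v1$ by $v$, and $0v$, $v0$ by $0$, as long as possible. The {\em rank}
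of a reduced word is $0$ if it is a leaf, and otherwise is given by
$$\rk(vw)=\rk v+\rk w,\qquad \rk(v+w)=\max(1,\rk v,\rk w).$$
The rank of an arbitrary word is the rank of its reduction.
\end{defn}

For example, $w(x(a+b)+c)(d+e)$ has rank $2$. Replacing leaves by $0$, by
$1$ or by products of variables does not increase the rank of a reduced
word.

\begin{thm}
\label{tmain} For a regular word $t$, the following are equivalent.
\begin{enumerate}
\item $t$ has rank at most $2$.
\item Every diagram with source $t$ commutes in every Laplaza category.
\item Every diagram with source $t$ commutes in every monic Laplaza
category.
\end{enumerate}
\end{thm}

We prove $(1)\Rightarrow(2)$ in Section \ref{spos} and
$(3)\Rightarrow(1)$ in Section \ref{sneg}. First we dispose of the units.
Call a Laplaza category {\em normal} if its unit and annihilation
isomorphisms are identities. A {\em move} between reduced words is an
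associativity or commutativity arrow, or a distributivity arrow followed
by deletion of the factors $1$ which it creates.

\begin{lem}
\label{lnormal} Every Laplaza category is equivalent to a normal one. In
a normal Laplaza category, a word has the same value as its reduction,
and a path has the same value as a sequence of moves between the
reductions of its source and target.
\end{lem}

\Proof After adjoining an isomorphic copy of $1$ if necessary, we may
assume that the objects $0$ and $1$ are distinct. Redefine $0+A$, $A+0$,
$1A$, $A1$ to be $A$, and $0A$, $A0$ to be $0$, and transport all the
structure along the unit and annihilation isomorphisms. Where two of
these isomorphisms apply, they agree: for $0+0$ and $1\cdot1$ by Mac
Lane's theorem, for $0\cdot1$ and $1\cdot0$ by (L2), and for $0\cdot0$ by
(L3). The result is normal.

In a normal category, adding $Id_0$ or multiplying by $Id_1$ does not
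change a morphism, and multiplying by $Id_0$ gives $Id_0$. An
associativity or commutativity isomorphism is the identity if the
corresponding unit is among its arguments. For the product, the same holds
if $0$ is among the arguments, by (L2). The map \rref{edelta} is the
identity if $B$ or $C$ is $0$ by (L1), if $A=1$ by (L2), and if $A=0$ by
(L3).

Given an arrow, reduce its arguments and the surrounding word. If the
subword it acts on disappears, if it is a unit or annihilation arrow, or
if one of the cases just listed occurs, then its value is an identity and
its ends have the same reduction. Otherwise we are left with a move.
\Endproof

An {\em expression} is a reduced word up to associativity and
commutativity. Expressions are added and multiplied by doing so formally
and reducing, and they satisfy all the identities of a commutative
semi-ring except distributivity. An expression which is not a leaf is
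either a {\em sum} of at least two {\em summands}, none of which is a sum,
or a {\em product} of at least two {\em factors}, each of which is a
variable or a sum.

A {\em step} $u\r v$ between distinct expressions replaces one occurrence
of $A(B+C)$ by $AB+AC$. A {\em chain} is a finite sequence of consecutive
steps. We write $u\leq v$, and call $v$ an {\em expansion} of $u$, if
there is a chain from $u$ to $v$. Every path determines a chain, with at
most one step for each distributivity arrow, and every chain comes from a
path. The following observations about regular expressions will be used
throughout.
\begin{enumerate}
\item[(S1)] A step increases the number of occurrences of variables.
Hence $\leq$ is a partial order.
\item[(S2)] A step from a sum gives a sum. The partition of the monomials
according to summands is unchanged or refined.
\item[(S3)] A step from a product either takes place inside one factor,
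or merges some but not all of the factors into a single sum, or is a
{\em cut} $A(B+C)\r AB+AC$, where $A(B+C)$ is the entire product. Only a
cut gives a sum.
\end{enumerate}

\section{Coherence in Rank Two}
\label{spos}

In this section we fix a normal Laplaza category and an assignment of
objects to the variables, and use the same symbol for a word or path and
for its value. We will show that two kinds of maps commute with all
moves. The first divides the terms of a word into two groups.

\begin{defn}
A {\em marking} of a word not containing $0$ is defined recursively. A
leaf is marked by giving it a color, $1$ or $2$. A sum $v+w$ is marked by
marking both $v$ and $w$. A product $vw$ is marked by marking exactly one
of $v$ and $w$.
\end{defn}

Each term of a marked word $u$ contains exactly one marked leaf, whose
color it inherits. Let $u^i$ be obtained from $u$ by replacing with $0$
the marked leaves whose color is not $i$. Define
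$$\kappa_u:u\r u^1+u^2$$
as follows. For a leaf, it is the identity. For $v+w$, it is
$\kappa_v+\kappa_w$ followed by interchange. For $vw$, it is
$\delta'\circ(\kappa_v\cdot Id)$ or $\delta\circ(Id\cdot\kappa_w)$,
according to which factor is marked. By normality, $\kappa_u$ is the
identity if only one color occurs. It is also the identity if
$u=u_1+u_2$, where only the color $i$ occurs in $u_i$.

\begin{lem}
\label{lsplit} Let $p:u\r v$ be a sequence of moves, and let $u$ be
marked. Then there are a marking of $v$ and paths $p^i:u^i\r v^i$ such
that
\beg{esplit}{\kappa_v\circ p=(p^1+p^2)\circ\kappa_u.}
\end{lem}

\Proof It suffices to treat one associativity, commutativity or
distributivity arrow, or one deletion of a factor $1$. For an arrow inside
an unmarked factor, \rref{esplit} follows from naturality of $\delta$ and
$\delta'$. Otherwise, by naturality of these maps and of interchange, we
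may assume that the arrow is applied to the whole word.

Let the arguments of the arrow keep their markings, and let $p^i$ be the
corresponding instance of the same arrow. After the maps $\kappa$ of the
arguments are moved past it by naturality, \rref{esplit} says that the
arrow is a monoidal transformation in its marked arguments. For
associativity and commutativity of the sum, this is Mac Lane's theorem.
For those of the product, and for deletion of an unmarked $1$, it is
(L2). For \rref{edelta} with $A$ marked, it is (L3). For \rref{edelta}
with $B$ and $C$ marked, it says that the structure map of the functor
$A\cdot?$ is compatible with interchange, which follows from (L1).

There remains the deletion $A1\r A$ when the leaf $1$ is marked. Give $A$
any marking which uses only the color of that leaf. Both maps $\kappa$
are then identities. The words $(A1)^i$ and $A^i$ have the same reduction,
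and we let $p^i$ be a path of unit and annihilation arrows between them.
\Endproof

The second kind of map moves a variable into a word. Suppose $u$ does not
contain $0$, and each of its terms contains the variable $x$ exactly once.
Then $u$ is $x$, or a sum of two such words, or a product of such a word
with a word not containing $x$. Write $u_{[1]}$ for the result of
substituting $1$ for $x$, and similarly for paths. Define
$$s_u:x\cdot u_{[1]}\r u$$
as follows. For $u=x$, it is the identity. For $v+w$, it is
$(s_v+s_w)\circ\delta$. For a product, use associativity and commutativity
to bring $x$ next to the factor which contained it, and apply the map $s$
of that factor.

\begin{lem}
\label{lstrength} For a sequence of moves $p:u\r v$ between such words,
$$p\circ s_u=s_v\circ(Id_x\cdot p_{[1]}).$$
\end{lem}

\Proof As before, naturality takes care of arrows inside a factor not
containing $x$, and reduces the other cases to an arrow applied to the
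whole word. It also allows us to disregard the maps $s$ of the arguments.
For associativity and commutativity of the sum, the equation is then
(L1). For those of the product, and for deletion of $1$, it is Mac Lane's
theorem. For \rref{edelta} with $x$ in $A$, it says that the isomorphism
$x(A\,?)\cong(xA)\,?$ is monoidal. For \rref{edelta} with $x$ in $B$ and
$C$, it says that $x(A\,?)\cong A(x\,?)$ is monoidal. Both follow from
(L2). \Endproof

\begin{prop}
\label{ppos} If $t$ is regular and has rank at most $2$, any two paths
$p,q:t\r w$ have the same value.
\end{prop}

\Proof By Lemma \ref{lnormal}, we may assume that $t$ and $w$ are reduced
and that $p,q$ are sequences of moves. We use induction on the number of
leaves of $t$. If $t$ is a leaf, there are no moves. Otherwise $0$ does
not occur in $t$.

We first note that the conclusion holds under the following condition:
\beg{econd}{\parbox{4in}{There is a marking of $t$, using both colors,
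such that all the monomials in each summand of $w$ have the same color.}}
Here monomials have well defined colors because $t$ is regular. Composing
$p$ and $q$ with the same isomorphism, we may assume $w=w_1+w_2$, where
$w_i$ has the monomials of color $i$. In the marking of $w$ given by
Lemma \ref{lsplit}, $w^i$ has the same polynomial as $t^i$, so only the
color $i$ occurs in $w_i$. Hence $\kappa_w=Id$, the word $w^i$ reduces to
$w_i$, and
$$p=(p^1+p^2)\circ\kappa_t,\qquad q=(q^1+q^2)\circ\kappa_t.$$
The reduction of $t^i$ is regular, has rank at most $2$, and has fewer
leaves than $t$. Thus $p^i=q^i$, and $p=q$.

If $t=t_1+t_2$, mark $t_i$ using the color $i$ only. Then \rref{econd}
holds by (S2).

If $t$ is a product with a variable $x$ among its factors, then by
regularity each term contains $x$ exactly once. The map $s_t$ is built
from associativity and commutativity isomorphisms, so Lemma
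\ref{lstrength} gives
$$p=s_w\circ(Id_x\cdot p_{[1]})\circ s_t^{-1},$$
and likewise for $q$. By induction $p_{[1]}=q_{[1]}$.

In the remaining case all factors of $t$ are sums, so $t=FG$ where $F$
and $G$ are sums of rank $1$. Suppose first that $w$ is a product. By (S2)
and (S3), each move in $p$ or $q$ takes place inside one of the two
factors, or interchanges them. By naturality, each path is the product of
a path from $F$ and a path from $G$, possibly followed by commutativity.
Since $t$ is regular, $F$ and $G$ have different polynomials, so $w$
determines whether commutativity occurs. Now apply induction to $F$ and
$G$.

Finally, suppose that $w$ is a sum. The first cut in $p$ divides the
monomials of one factor, say $F$, into two nonempty sets. By (S2), all the
monomials in a summand of $w$ have their $F$-parts in the same one of
these sets. As $F$ has rank $1$, in each product occurring in $F$ at most
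one factor contains a sum. Mark $F$ by always choosing that factor when
there is one. Each marked leaf then belongs to exactly one term of $F$, so
the colors can be chosen to realize the given division. This marking of
$t$ satisfies \rref{econd}. \Endproof

\noindent {\bf Remark:} If $w$ is a sum of monomials, the same induction
works in every rank, since \rref{econd} holds for any marking which uses
both colors. Hence the two paths of any diagram with regular source become
equal after the target is multiplied out completely. This recovers the
theorem of Laplaza and Yau, whose monomorphism hypothesis allows one to
cancel the final expansion.

\section{Diagrams Which Do Not Commute}
\label{sneg}

We now construct Laplaza categories whose objects are expressions and
whose morphisms are classes of chains. They will remember as little about
a chain as possible, namely how it begins when one looks at certain parts
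of its source.

A {\em minor} of an expression $u$ is an expression obtained by replacing
some of its leaves with $0$. The minors of $v+w$ and of $vw$ are exactly
the sums, respectively products, of a minor of $v$ and a minor of $w$.

\begin{lem}
\label{lminor} A minor of a regular expression $u$ is determined by its
polynomial. If $u'$ is a minor of $u$ and $u\r v$ is a step, then $v$ has
a minor $v'$ with the same polynomial as $u'$, and either $u'=v'$ or
$u'\r v'$ is a step.
\end{lem}

\Proof By regularity, the polynomial of a minor determines which terms of
$u$ survive. The minor is recovered by replacing with $0$ all the leaves
which belong to no surviving term. For the second statement, suppose the
step replaces $A(B+C)$ by $AB+AC$. Then $u'$ is obtained by taking minors
$A',B',C'$ of $A,B,C$ and minors of the surrounding expressions. Replace
$A'(B'+C')$ by $A'B'+A'C'$. \Endproof

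\begin{defn}
\label{dtest} A {\em test} is a pair of regular expressions $t\leq W$,
where $t$ is a product, such that there is no cut $t\r u$ with $u\leq W$.
Let $P$ be the partially ordered set of all products $u$ with
$t<u\leq W$. The first step of a nonempty chain from $t$ to an expression
$V\leq W$ leads to an element of $P$. The connected component of that
element is the {\em type} of the chain. The empty chain at $t$ has a type
of its own.
\end{defn}

Observe that
\beg{eprod}{\parbox{4in}{if $V\leq W$ is a product, all chains from $t$ to
$V$ have the same type.}}

Fix a test. A {\em view} of a regular expression $u$ consists of a minor
$u'$ of $u$ and a substitution $\sigma$, sending each variable to a
variable or to $1$, such that $\sigma(u')=t$. Given a chain starting at
$u$, take the minors of its members which have the same polynomial as
$u'$, apply $\sigma$, and delete repetitions. By Lemma \ref{lminor}, this
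gives a chain starting at $t$, which we call the {\em image}. Its endpoint
depends only on the view and the endpoint of the original chain.

For chains $p,q:u\r v$, write $p\sim q$ if, for every view of $u$ for
which the common endpoint of the images is $\leq W$, the images have the
same type. If $u$ has no views, in particular if it is not regular, the
condition is empty.

\begin{prop}
\label{pmodel} Expressions and $\sim$-classes of chains form a monic
Laplaza category $\mathcal{L}(t,W)$, in which all the structural
isomorphisms are identities and $\delta=\delta'$ is the class of the chain
$A(B+C)\r AB+AC$ of length at most one.
\end{prop}

\Proof In each verification we fix a view of the source. We use a prime
for the expression obtained by taking the relevant minor and applying
$\sigma$. Note that $0$ and $1$ admit no steps.

{\em Composition.} Let $p\sim q$. Suppose another chain is put before $p$
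and $q$. If its image is nonempty, it decides both types. If its image is
empty, we obtain a view of the source of $p$ and $q$. Suppose instead that
another chain is put after $p$ and $q$. By (S1), the images of $p$ and $q$
are both empty or both nonempty. In the first case the two composites have
the same image, and in the second they have the types of the images of $p$
and $q$. Thus $\sim$ is a congruence.

{\em Sum and product.} For a chain $p:u\r v$ and an expression $w$, define
$p+w$ and $pw$ member by member, deleting repetitions. For a view of $u+w$
we have $u'+w'=t$, so $u'=0$ or $w'=0$. For a view of $uw$ we have
$u'w'=t$, so either $u'=1$, or $w'=1$, or every chain obtained by expanding
the two factors separately has an image ending at a product. In the last
case \rref{eprod} applies. In all the other cases, one of the two
expressions contributes nothing to the image, and we have a view of the
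other. It follows that $p\sim q$ implies $p+w\sim q+w$ and $pw\sim qw$. It
also follows that expanding $u$ and then $w$ is equivalent to expanding
them in the other order. So sum and product are functors. They are
strictly associative, commutative and unital, and $0$ is strictly
absorbing.

{\em Naturality of $\delta$.} Consider a naturality square with source
$A(B+C)$, so that $A'(B'+C')=t$. If $A'=1$, $B'=0$ or $C'=0$, both
instances of $\delta$ have empty image, and the two sides of the square
have the same image. Otherwise the image of one side begins with a cut of
$t$. Its endpoint is then not $\leq W$, and there is nothing to check.

{\em The axioms.} By strictness, (L1)--(L3) reduce to three statements.
They compare the two ways of expanding $A(B+C+D)$, the expansion of
$AD(B+C)$ in one step and in two, and the two ways of expanding
$(A+B)(C+D)$. The image of such a diagram is the same diagram for
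$A',B',C',D'$. In each case, either no step remains on either side, or one
of the sides has an image beginning with a cut of $t$. Again there is
nothing to check.

{\em Monomorphisms.} Let $p,q$ end at $A(B+C)$ and suppose
$\delta p\sim\delta q$. The images of $p$ and $q$ end at $V=A'(B'+C')$,
and we may assume $V\leq W$. If $V$ is a product, use \rref{eprod}. If $V$
is a sum, then $A'=1$ or $B'+C'=1$, and in the latter case $B'$ or $C'$ is
$0$. Either way $\delta$ has empty image, so $p$ and $q$ have the same
images as $\delta p$ and $\delta q$. Therefore $p\sim q$. \Endproof

When each variable is assigned to itself, the value of a path in
$\mathcal{L}(t,W)$ is the class of the chain it determines.

\begin{examp}
\label{exthree} Let $t_0$ and $W_0$ be the first and last expressions in
\rref{efive}. A cut of $t_0$ separates $x$ from $xy$, or $y$ from $yz$, or
$z$ from $zx$. Each of these pairs lies in one summand of $W_0$, so
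$(t_0,W_0)$ is a test by (S2). By (S3), each element of $P$ has two
factors, exactly one of which is a factor of $t_0$, and comparable
elements share that factor. The chain \rref{efive} and its two cyclic
permutations therefore have different types. They are three distinct
morphisms of $\mathcal{L}(t_0,W_0)$.
\end{examp}

This example can be found inside every regular word of rank at least $3$.
By a {\em monomial} we mean here a possibly empty product of variables.

\begin{lem}
\label{lrank} Let $t\neq0$ be an expression of rank at least $k$. Then
$$t\leq M(A_1+B_1)\cdots(A_k+B_k)+R$$
for some expressions $M,A_i,B_i,R$, and $t$ has a minor
$$m(m_1+n_1)\cdots(m_k+n_k),$$
where $m,m_i,n_i$ are monomials which are minors of $M,A_i,B_i$
respectively.
\end{lem}

\Proof Every nonzero expression has a minor which is a monomial. For
$k=0$, take $M=t$ and $R=0$. For $k>0$, use induction on $t$. Let $t=v+w$.
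If $v$, say, has rank at least $k$, apply induction to $v$ and add $w$ to
$R$. If neither does, then $k=1$ and we take $A_1=v$, $B_1=w$. If $t=vw$,
write $k=k_1+k_2$ with $\rk v\geq k_1$ and $\rk w\geq k_2$, apply
induction to both, and distribute. \Endproof

\noindent {\bf Proof of Theorem \ref{tmain}:} Proposition \ref{ppos} gives
$(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Let $t$ be
regular of rank at least $3$, and apply Lemma \ref{lrank} with $k=3$. With
indices modulo $3$, put
$$U=A_1A_2A_3+B_1B_2B_3+\sum_i B_i(A_{i+1}A_{i+2}+B_{i+1}A_{i+2}).$$
Write $E=A_1A_2+B_1(A_2+B_2)$. Distributing $A_2+B_2$ over $A_1+B_1$
first, we obtain a chain
\begin{align*}
(A_1+B_1)(A_2+B_2)(A_3+B_3)&\leq(A_1B_2+E)(A_3+B_3)\\
&\leq A_1B_2(A_3+B_3)+EA_3+EB_3\leq U,
\end{align*}
where the last relation is the sum of
\begin{align*}
A_1B_2(A_3+B_3)&\leq B_2(A_3A_1+B_3A_1),\\
EA_3&\leq A_1A_2A_3+B_1(A_2A_3+B_2A_3),\\
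EB_3&\leq B_3(A_1A_2+B_1A_2)+B_1B_2B_3.
\end{align*}
Permuting the indices cyclically gives three chains from $t$ to $MU+R$.

By regularity $m_i\neq n_i$. Interchanging $A_i$ and $B_i$ at the outset
if necessary, we may assume that some variable $x_i$ occurs in $n_i$ but
not in $m_i$. Again by regularity, it does not occur in $m$, or in $m_j$
or $n_j$ for $j\neq i$. Let $\sigma$ send $x_1,x_2,x_3$ to $x,y,z$ and all
other variables to $1$. Together with the minor from Lemma \ref{lrank},
this is a view of $t$ for the test $(t_0,W_0)$.

The chain from $t$ to $M(A_1+B_1)(A_2+B_2)(A_3+B_3)+R$ has an image going
from $t_0$ to $t_0$, which is empty by (S1). The rest of each image is
obtained by putting $M=1$, $R=0$, $A_i=1$ and $(B_1,B_2,B_3)=(x,y,z)$.
Thus the three images end at $W_0$ and have the three types of Example
\ref{exthree}. Our chains are therefore distinct in
$\mathcal{L}(t_0,W_0)$, and (3) fails. \Endproof

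We can now describe the largest Laplaza set, in the sense of \cite{fhk},
whose diagrams follow from Laplaza's axioms when $\delta$ is not assumed
invertible.

\begin{cor}
\label{cset} Let $f$ be a polynomial with coefficients in $\mathbb{N}$.
All diagrams between words with polynomial $f$ commute in every Laplaza
category (equivalently, in every monic one) if and only if $f$ is regular
and is not of the form
$$m(m_1+n_1)(m_2+n_2)(m_3+n_3)+g,$$
where $m,m_i,n_i$ are monomials and $g$ has coefficients in $\mathbb{N}$.
\end{cor}

\Proof If $f$ is not regular, interchanging two equal monomials, or two
equal variables in a monomial, gives a nontrivial automorphism in the
category of finite sets. If $f$ is regular, then by Lemma \ref{lrank} it
has the displayed form exactly when it is represented by a word of rank at
least $3$. \Endproof

\section{No Finite Selection of Diagrams Suffices}

\begin{thm}
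\label{tinf}
\begin{enumerate}
\item For every $N\geq2$ there is a monic Laplaza category in which every
diagram with fewer than $N$ distributivity arrows in each path commutes,
but some diagram with regular source of rank $3$ does not.
\item For every $k\geq2$ there is a monic Laplaza category in which every
diagram with source of rank at most $k$ commutes, but some diagram with
regular source of rank $k+1$ does not.
\end{enumerate}
In particular, no finite set of diagrams can be added to Laplaza's axioms
so as to make all diagrams with regular source commute.
\end{thm}

Both parts come from one construction, in which the middle factor of a
triple product is hard to divide in two. For part (1), let
$$M=\sum_{i=1}^N y_i(c_i+d_i),\qquad C=\sum_{i=1}^N y_ic_i,\qquad
D=\sum_{i=1}^N y_id_i,$$
and regard $M$ as having a single factor. For part (2), let
$$M=(c_1+d_1)\cdots(c_{k-1}+d_{k-1}),$$
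and let $C$ and $D$ be the sums of the monomials of $M$ containing an even
and an odd number of the $d_j$, respectively. In both cases $M\leq C+D$,
and
\beg{emunu}{\parbox{4in}{for each factor $G$ of $M$, there are monomials
$\mu$ of $C$ and $\nu$ of $D$ which differ only in their $G$-parts.}}
With four new variables $a,b,e,f$, put
$$t=(a+b)M(e+f),$$
$$W=a(Ce+Cf)+(aD+bD)e+bMf+aDf+bCe.$$
There are two chains from $t$ to $W$. The first is
\beg{eone}{\begin{split}
t&\r(aM+bM)(e+f)\leq(aC+aD+bM)(e+f)\\
&\leq a(Ce+Cf)+(aD+bM)e+(aD+bM)f\leq W,
\end{split}}
where we use $(aD+bM)e\leq(aD+bD+bC)e\r(aD+bD)e+bCe$. The second is
\beg{etwo}{\begin{split}
t&\r(a+b)(Me+Mf)\leq(a+b)(De+Ce+Mf)\\
&\leq(aD+bD)e+a(Ce+Mf)+b(Ce+Mf)\leq W,
\end{split}}
where we use $a(Ce+Mf)\leq a(Ce+Cf+Df)\r a(Ce+Cf)+aDf$.

\begin{lem}
\label{lcut} Let $A(S_1+S_2)\r AS_1+AS_2$ be the first cut in a chain from
$t$ to $W$. Then one of the following holds.
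\begin{enumerate}
\item $A=e+f$, and the cut separates the monomials of $aC(e+f)$ from the
rest.
\item $A=a+b$, and the cut separates the monomials of $(a+b)De$ from the
rest.
\end{enumerate}
\end{lem}

\Proof By (S3), each factor of $t$ has gone either into $A$ or into
$S=S_1+S_2$. The side of the cut on which a monomial lies does not depend
on its parts from the factors which went into $A$. By (S2), each of the
five summands of $W$ lies on one side.

Suppose that a factor $G$ of $M$ went into $A$, and take $\mu,\nu$ as in
\rref{emunu}. Each of the pairs
$$a\mu e,\ a\nu e;\qquad a\mu f,\ a\nu f;\qquad b\mu e,\ b\nu e$$
lies on one side. Hence all the summands other than $bMf$ lie together,
and $bMf$ is alone on the other side. In particular, $a+b$ and $e+f$ both
went into $S$.

Substitute $1$ for the variables of $\mu$ and $0$ for the other variables
of $M$. Then $A$ becomes $1$, and $S$ becomes a sum $S_0$ with
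$$(a+b)(e+f)\leq S_0\leq a(e+f)+be+bf.$$
Doing the same with $\nu$ gives the same $S_0$, because $S$ does not
involve $G$. Hence also
$$S_0\leq(a+b)e+af+bf.$$
So $ae$, $af$ and $be$ lie in one summand of $S_0$. But the first step of
a chain from $(a+b)(e+f)$ to $S_0$ separates $ae$ from $af$ or from $be$.
This is a contradiction.

Thus $A$ involves only $a+b$ and $e+f$. If it involves $e+f$, the cut is
invariant under interchanging $e$ and $f$. This puts all the summands other
than $a(Ce+Cf)$ on the same side. The resulting cut is not invariant under
interchanging $a$ and $b$, so $A=e+f$. Otherwise $A=a+b$. Invariance under
interchanging $a$ and $b$ then puts all the summands other than $(aD+bD)e$
on the same side. \Endproof

\noindent {\bf Proof of Theorem \ref{tinf}:} In a cut of $t$ itself, $A$
would have at least two factors. So Lemma \ref{lcut} shows that $(t,W)$ is
a test. It also shows that every element of $P$ has $a+b$ or $e+f$ as a
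factor.

No element of $P$ has both. Such an element would be $(a+b)M'(e+f)$ with
$M<M'$, and putting $a=e=0$, $b=f=1$ in a chain from it to $W$ would give
$M'\leq M$, contrary to (S1). A factor which has been merged with another
never reappears in a later product, so comparable elements of $P$ have the
same one of the two factors. Consequently \rref{eone} and \rref{etwo} have
different types. They give a diagram which does not commute in
$\mathcal{L}(t,W)$. Its source is regular, of rank $3$ in part (1) and of
rank $k+1$ in part (2).

It remains to show that the stated diagrams commute in $\mathcal{L}(t,W)$.
Fix such a diagram, an assignment of objects, and a view of the source.
Suppose that the two images end at $V\leq W$ and have different types. By
\rref{eprod}, $V$ is a sum. Each image therefore contains a cut, and its
first cut is described by Lemma \ref{lcut}.

{\em Part (1).} For either cut, no summand of $V$ contains both a monomial
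of $aCe$ and a monomial of $aDe$. Put $a=e=1$ and $b=f=0$ in one of the
images. We obtain a chain from $M$ to an expression in which $y_ic_i$ and
$y_id_i$ lie in different summands for every $i$. The only steps available
are $y_i(c_i+d_i)\r y_ic_i+y_id_i$, so this chain has $N$ steps. The path
we started with therefore has at least $N$ distributivity arrows, a
contradiction.

{\em Part (2).} By Lemma \ref{lnormal}, we may assume that the diagram
consists of moves starting at a reduced word $w$ of rank at most $k$. The
minor in the view is obtained by choosing a minor of the value of each leaf
of $w$. Apply $\sigma$ to these, and call the results the {\em labels} of
the leaves. Substituting the labels for the leaves gives $t$, and we may
take the label to be $0$ at every leaf which disappears in this
substitution.

If no label contained a sum, $t$ would have rank at most $k$. So some label
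contains a factor $F$ of $t$. The two variables of $F$ occur nowhere else
in the labels, since no variable is repeated in $t$. Under a move, each copy
of a leaf keeps its label, except that when a factor $1$ with label $0$ is
deleted, the leaves it multiplied receive the label $0$. It follows that
the two variables of $F$ occur in $V$ only within copies of $F$. As all
monomials have degree greater than one, each summand of $V$ is invariant
under interchanging these two variables. By (S2), so is the first cut of
each image.

Neither cut in Lemma \ref{lcut} is invariant under interchanging $c_j$ and
$d_j$. The first is not invariant under interchanging $a$ and $b$, and the
second is not invariant under interchanging $e$ and $f$. So $F$ is $a+b$ or
$e+f$, and in both images it is the factor $A$ of the first cut.

We claim that this is impossible. Suppose $F=e+f$, the other case being
symmetric. Each image then has its first cut at a product $u\in P$ of the
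form $(S_1+S_2)(e+f)$, and by invariance $V$ has all its summands
invariant under interchanging $e$ and $f$. Moreover $F$ is a single block
in the labels, so replacing it by one new variable $h$ turns both images
into chains from $(a+b)Mh$ to the same expression $V_h$, where $V$ is
obtained from $V_h$ by substituting $e+f$ for $h$. Put $h=1$. By Lemma
\ref{lcut} and (S2), no summand of the resulting expression $V_1$ meets
both $aC$ and its complement, so $V_1$ is a sum, and $V_1(e+f)$ is a
product. For any member $v$ of one of the two chains with $h$ in place of
$F$, we have $v_{[1]}\cdot h\leq v$, where $v_{[1]}$ is obtained by putting
$h=1$: one distributes $h$ to its positions, as in the definition of the
map $s$ in Section \ref{spos}. In particular $V_1(e+f)\leq V\leq W$, so
$V_1(e+f)\in P$. Before the first cut, $e+f$ is a factor of every member of
either image. The second member of each image is therefore $v_{[1]}(e+f)$
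for some $v_{[1]}\leq V_1$, and is comparable with $V_1(e+f)$ in $P$. The
two images thus have the same type, a contradiction. \Endproof

\noindent {\bf Remark:} The chains \rref{eone} and \rref{etwo} can be
realized by paths which never use commutativity of the product. Theorem
\ref{tinf} therefore applies equally to the non-symmetric and braided
bimonoidal categories of \cite{jy}, and shows that the monomorphism
hypothesis cannot be dropped from the coherence theorems proved there for
these structures. Since all the structural isomorphisms of
$\mathcal{L}(t,W)$ are identities, its opposite is a bipermutative category
in the sense of \cite{em}. Hence no finite set of diagrams yields coherence
for all regular words in the categories of Elmendorf and Mandell either.

\end{document}
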